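# Asymptotic Equivalence under Exact Conservation Laws, with an Optimal Ancilla

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the resource theory of work and heat, many copies of two states can be interconverted with a sublinear ancilla precisely when their entropies and average energies agree. For non-commuting charges, this classification has been known only when the conservation laws are relaxed to approximate ones. Here we classify states under exact conservation of arbitrary charges. The complete invariants are the entropy and the expectation values on the Lie algebra generated by the charges. A single state-independent unitary performs every possible conversion of $n$ copies with error $\varepsilon$, using an ancilla whose size and charges are $O(\sqrt{n\log(1/\varepsilon)})$. This improves the known bounds even when energy is the only charge. Both bounds are of optimal order, and we determine the leading constant of the minimal size. We also treat non-identical copies, and show that the ancilla can be returned almost unchanged.

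## I. Introduction

A resource theory explains why a macroscopic system is described by a few numbers: they are the only quantities that the allowed operations cannot change. Sparaciari, Oppenheim and Fritz [1] carried out this programme for thermodynamics without a heat bath. They showed that an energy-preserving unitary with a sublinear ancilla can turn $\rho^{\otimes n}$ into $\sigma^{\otimes n}$, with vanishing error, exactly when the two states have equal entropy and average energy. Their ancilla has size $O(\sqrt{n\log n})$ and a Hamiltonian of norm $O(n^{2/3})$. They expected that the norm could be lowered to $O(\sqrt{n\log n})$, and they left non-commuting conserved quantities open.

The theorem was extended to several commuting charges in [2]. The strongest quantitative version we know is due to Biswas and Winter [3], also for commuting charges. With ancilla charges of norm $b$ and size $3b+O(\log n)$, they obtain the error bound

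$$\mathrm{poly}(n)\,\exp\!\Big[-\frac{b^2}{4n\log^2(n/b)}\Big], \tag{1}$$

using a unitary that depends only on the entropy and the average charges. For non-commuting charges, Khanian, Bera, Riera, Lewenstein and Winter [4] proved an equivalence theorem for *almost-commuting* unitaries, whose commutators with the total charges may have norm $o(n)$. Exact non-Abelian conservation has been treated in different settings, in which the environment takes up no charge [5] or an unlimited heat bath is available [6].

We keep the conservation laws exact and allow arbitrary charges. Thm. 1 gives the resulting classification, which in general is strictly finer than that of [4]. It also replaces (1) by $\exp[-\Omega(b^2/n)]$, and so confirms the expectation of [1]. Thm. 3 shows that this order cannot be improved and gives the minimal ancilla size to leading order. Thm. 5 covers non-identical copies and removes the need to discard anything.

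Several ingredients come from earlier work. Swapping a small, state-dependent part of the system with the ancilla is the idea of [3]. Schur–Weyl duality is used to isolate such a part in [6, 7]. Our size bounds are related to the $\sqrt n$ communication cost of entanglement transformations [8, 9], to its description by a transport distance between spectra [10], and to the moderate-deviation analysis of [11]. Thm. 5 uses embezzling states [12] and the standard reference frame for a compact group [13, 14].

Two steps are new. We show that exact conservation extends to commutators of charges with only a constant-factor increase in the ancilla norm. We also show how to cut an ancilla with extensive non-commuting charges down to the scale of their fluctuations, at exponentially small cost in error.

## II. Charges, ancillas and allowed operations

A single system is a qudit $\mathbb C^d$ with Hermitian *charges* $Q_1,\dots,Q_c$, not all zero. They need not commute, and one of them may be the Hamiltonian. For a qudit observable $X$, let $X^{(n)}$ be the sum of its copies on $n$ qudits.

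An *ancilla* is a finite-dimensional Hilbert space $A$ with Hermitian operators $Q_1^A,\dots,Q_c^A$. We assume no algebraic relations among these operators. The *size* of the ancilla is $\log\dim A$, and its *range* is $\max_j\|Q_j^A\|$. All logarithms are natural. A unitary $U$ is *conserving* if

$$[U,\;Q_j^{(n)}+Q_j^A]=0\qquad\text{for all } j. \tag{2}$$

A *protocol* consists of an ancilla, an ancilla state $\eta$ and a conserving unitary $U$. Its *error* in converting an $n$-qudit state $\varrho$ into $\varsigma$ is

$$T\big(\mathrm{Tr}_A[U(\varrho\otimes\eta)U^\dagger],\ \varsigma\big),\qquad T(\alpha,\beta):=\tfrac12\|\alpha-\beta\|_1 .$$

Unless we say otherwise, $\varrho=\rho^{\otimes n}$ and $\varsigma=\sigma^{\otimes n}$. For $c=1$ this is the setting of [1].

The *charge algebra* $\mathfrak g$ is the smallest real vector space of Hermitian matrices that contains the $Q_j$ and is closed under $(X,Y)\mapsto i[X,Y]$. We give it the Hilbert–Schmidt norm $\|\cdot\|_2$. Each state $\rho$ has an entropy $S(\rho)=-\mathrm{Tr}[\rho\log\rho]$ and defines a linear functional

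$$q_\rho(X):=\mathrm{Tr}[\rho X],\qquad X\in\mathfrak g .$$

For commuting charges, $q_\rho$ simply lists their averages.

## III. Asymptotic classification of states

**Theorem 1.** *There is a constant $C$, depending only on $d$ and the charges, such that the following are equivalent for all qudit states $\rho$ and $\sigma$.*

1. *$S(\rho)=S(\sigma)$ and $q_\rho=q_\sigma$.*
2. *For every $n$ and every $\varepsilon\in(0,\frac12]$, there is a protocol with error at most $\varepsilon$ whose size and range are at most $C\sqrt{n\log(1/\varepsilon)}$.*
3. *There is a sequence of protocols of size and range $o(n)$ whose error does not tend to $1$.*

*In condition 2, the ancilla and the unitary can be chosen independently of $\rho$ and $\sigma$, and $\eta$ independently of $\rho$.*

We write $\rho\asymp\sigma$ when these conditions hold. Condition 3 makes the theorem a strong converse: between inequivalent states, every sublinear protocol fails completely in the limit.

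The proof is in the Appendix, and we outline the protocol here. By Schur–Weyl duality, the charges of $\rho^{\otimes n}$ are carried by a space $K$ of polynomial dimension. The rest of the state is maximally mixed on a neutral space. We load a copy of $K$ with the charged part of $\sigma^{\otimes n}$, exchange it with the charged part of the system, and resize the neutral space.

This conserves all charges, but $K$ has range of order $n$. For commuting charges one can subtract constants to fix this. For non-commuting charges, such a shift would break the commutation relations.

We therefore add a counterweight, namely the conjugate representation $\bar K$ in the conjugate state. The charges of $K\otimes\bar K$ cancel up to fluctuations, both before and after the exchange. Only small irreducible components of $K\otimes\bar K$ then carry appreciable weight, and we delete all the others.

The converse has a difficulty of its own. A conserving unitary commutes with commutators of the total charges. However, an ancilla of range $b$ can have $\|[Q_1^A,Q_2^A]\|$ of order $b^2$, which far exceeds $n$ when $b\gg\sqrt n$. Such an ancilla might seem able to absorb an extensive amount of $i[Q_1,Q_2]$. Lemma 6 shows that it cannot.

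Under almost-commuting unitaries, states are classified by the entropy and the averages of the $Q_j$ alone [4]. We can now say when this remains true under exact conservation.

**Proposition 2.** *The entropy and the averages of $Q_1,\dots,Q_c$ determine the classes of $\asymp$ if and only if $\mathfrak g\subseteq\mathrm{span}\{\mathbb 1,Q_1,\dots,Q_c\}$.*

*Proof.* Sufficiency follows from Thm. 1. Conversely, suppose that $X\in\mathfrak g$ has a component $Y\neq0$ orthogonal to the span. The entropies of $\rho=\mathbb 1/d+tY$ and $\sigma=\mathbb 1/d-t'Y$ decrease continuously and strictly from $\log d$ as $t,t'$ increase from $0$. They therefore agree for some small $t,t'>0$. These states have the same averages of all $Q_j$, but $q_\rho(X)-q_\sigma(X)=(t+t')\|Y\|_2^2\neq0$. ∎

For example, take a spin $\frac12$ with charges $J_x$ and $J_y$. Almost-commuting unitaries convert $|{\uparrow}\rangle^{\otimes n}$ into $|{\downarrow}\rangle^{\otimes n}$. Every exactly conserving protocol with a sublinear ancilla has error tending to $1$.

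## IV. The minimal ancilla

The cost of a conversion is set by the fluctuations of the two states. Let $\Delta_\rho X$ be the standard deviation of $X$ in $\rho$, and define $v_\rho\geq0$ by

$$v_\rho^2:=\mathrm{Tr}[\rho(\log\rho)^2]-S(\rho)^2 .$$

**Theorem 3.** *Let $\rho\asymp\sigma$. Let $\varepsilon_n\to0$ with $\log(1/\varepsilon_n)=o(n)$, and put $w_n:=\sqrt{2n\log(1/\varepsilon_n)}$.*

1. *Any protocols with error at most $\varepsilon_n$, size $a_n$ and range $b_n$ satisfy*
$$\liminf_n\frac{a_n}{w_n}\geq|v_\rho-v_\sigma|,\qquad \liminf_n\frac{b_n}{w_n}\geq\frac12\max_j|\Delta_\rho Q_j-\Delta_\sigma Q_j| .$$
*Moreover, $\liminf_n b_n/w_n>0$ whenever $\Delta_\rho X\neq\Delta_\sigma X$ for some $X\in\mathfrak g$.*
2. *For each $\theta>0$ and all large $n$, there is a protocol with error at most $\varepsilon_n$, size at most $(|v_\rho-v_\sigma|+\theta)w_n$ and range $O_\theta(w_n)$.*

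Letting $\theta$ tend to $0$ slowly, we find that the minimal size of an ancilla of sublinear range is

$$\big(|v_\rho-v_\sigma|+o(1)\big)\sqrt{2n\log(1/\varepsilon_n)} . \tag{3}$$

The charges do not appear in (3). To this order, conservation laws cost no additional qubits.

The two theorems also locate the threshold for vanishing error. By Thm. 1, any bound on size and range that grows faster than $\sqrt n$ is sufficient. Conversely, suppose that the error tends to $0$, and apply Thm. 3 with $\varepsilon_n$ the larger of the error and $1/n$. Then $a_n/\sqrt n\to\infty$ if $v_\rho\neq v_\sigma$, and $b_n/\sqrt n\to\infty$ if some charge has different variances in the two states.

*Remark 4.* Both obstructions occur already for a spin $1$, either with the single charge $H=J_z$ or with the three charges $J_x,J_y,J_z$. Take $\rho=\mathrm{diag}(\frac12,0,\frac12)$ and $\sigma=\mathrm{diag}(p,1-2p,p)$, with $p\in(0,\frac13)$ chosen so that $S(\sigma)=\log2$. All average charges vanish, so $\rho\asymp\sigma$. However, $v_\rho=0<v_\sigma$ and $\Delta_\rho J_z=1>\sqrt{2p}=\Delta_\sigma J_z$. Both bounds in Thm. 1 are therefore of optimal order.

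## V. Non-identical copies and closed systems

The protocol above uses up its ancilla state and relies on permutation symmetry. Both features can be removed if we only ask that the error vanish.

**Theorem 5.** *For sequences of product states $\varrho_n=\rho_1\otimes\dots\otimes\rho_n$ and $\varsigma_n=\sigma_1\otimes\dots\otimes\sigma_n$, the following are equivalent.*

1. *$S(\varrho_n)-S(\varsigma_n)=o(n)$, and $\mathrm{Tr}[(\varrho_n-\varsigma_n)X^{(n)}]=o(n)$ for every $X\in\mathfrak g$.*
2. *There are protocols of size and range $o(n)$ such that*
$$T\big(U(\varrho_n\otimes\eta)U^\dagger,\ \varsigma_n\otimes\eta\big)\longrightarrow0 . \tag{4}$$

*For tensor powers of states $\rho\asymp\sigma$, the size and range can be kept below any prescribed $a_n$ with $a_n/\sqrt n\to\infty$.*

In (4) the ancilla returns to its initial state, uncorrelated with the system, up to vanishing error. Sufficiency also holds for correlated states whose charges and spectrum are concentrated (Prop. 12).

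Thm. 5 is the exactly conserving counterpart of [4, Thm. 4]. It identifies the macrostates with the points of the phase diagram of [4], drawn for a basis of $\mathfrak g$. When the charges span a Lie algebra, as angular momentum and a rotation-invariant Hamiltonian do, the equivalence theorem of [4] holds with exactly commuting unitaries.

## VI. Conclusion

Under exact conservation laws, a macrostate is specified by the entropy and a linear functional on the charge algebra. Moving within a macrostate requires an ancilla only on the scale of the fluctuations, whether or not the charges commute.

Some questions remain open. We have found the optimal order of the range, but not its leading constant. When $v_\rho=v_\sigma$, Eq. (3) shows that a smaller ancilla suffices but does not give its order. As in [1], we assume additive charges and allow every conserving unitary, regardless of locality or complexity.

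## References

1. C. Sparaciari, J. Oppenheim and T. Fritz, "A resource theory for work and heat," Phys. Rev. A **96**, 052112 (2017), arXiv:1607.01302.
2. M. N. Bera, A. Riera, M. Lewenstein, Z. B. Khanian and A. Winter, "Thermodynamics as a consequence of information conservation," Quantum **3**, 121 (2019).
3. T. Biswas and A. Winter, "From the unknown to the desired: Transforming unknown initial states in the resource theory of work and heat," arXiv:2609.09352.
4. Z. B. Khanian, M. N. Bera, A. Riera, M. Lewenstein and A. Winter, "Resource theory of heat and work with non-commuting charges," Ann. Henri Poincaré **24**, 1725 (2023), arXiv:2011.08020.
5. Y. Kusuki, S. Pal and H. Tajima, "Resource-theoretic quantifiers of weak and strong symmetry breaking: Strong entanglement asymmetry and beyond," arXiv:2601.20924.
6. Y. Mitsuhashi and H. Tajima, "Asymptotic conversion rates in multi-resource theories involving Lie group symmetries," arXiv:2612.30382.
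7. Y. Yang, G. Chiribella and D. Ebler, "Efficient quantum compression for ensembles of identically prepared mixed states," Phys. Rev. Lett. **116**, 080501 (2016).
8. P. Hayden and A. Winter, "On the communication cost of entanglement transformations," Phys. Rev. A **67**, 012326 (2003).
9. A. W. Harrow and H.-K. Lo, "A tight lower bound on the classical communication cost of entanglement dilution," IEEE Trans. Inf. Theory **50**, 319 (2004).
10. M. Coudron and A. W. Harrow, "Universality of EPR pairs in entanglement-assisted communication complexity, and the communication cost of state conversion," arXiv:1902.07699.
11. C. T. Chubb, M. Tomamichel and K. Korzekwa, "Moderate deviation analysis of majorization-based resource interconversion," Phys. Rev. A **99**, 032332 (2019).
12. W. van Dam and P. Hayden, "Universal entanglement transformations without communication," Phys. Rev. A **67**, 060302(R) (2003).
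13. A. Kitaev, D. Mayers and J. Preskill, "Superselection rules and quantum protocols," Phys. Rev. A **69**, 052326 (2004).
14. S. D. Bartlett, T. Rudolph and R. W. Spekkens, "Reference frames, superselection rules, and quantum information," Rev. Mod. Phys. **79**, 555 (2007).
15. S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013).
16. A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998).

## Appendix: Asymptotic equivalence under conserving unitaries

### 1. Overview

Section 2 derives the constraints that every protocol obeys. Section 3 shows how to reduce the range of an ancilla, and Section 4 constructs the exchange protocol. Section 5 proves Thms. 1 and 3, and Section 6 proves Thm. 5.

We write $\{Y>y\}$ for a spectral projector of $Y$, and $\Pr_\omega[Y>y]$ for its expectation in the state $\omega$. The *surprisal* $Z_\omega$ is the random variable $-\log p_k$, where $p_1,p_2,\dots$ are the eigenvalues of $\omega$ and $k$ is drawn with probability $p_k$. For a product state it is a sum of independent terms.

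We use three standard estimates. For any $n$-qudit product state $\varrho$, any Hermitian $X$ with $\|X\|\leq1$ and any $t>0$,

$$\Pr\nolimits_\varrho\big[\,|X^{(n)}-\mathrm{Tr}[\varrho X^{(n)}]|>\sqrt{2nt}\,\big]\leq2e^{-t}, \tag{A1}$$

$$\Pr\big[\,|Z_\varrho-S(\varrho)|>2\sqrt{dnt}+t\,\big]\leq2e^{-t}. \tag{A2}$$

The first is Hoeffding's inequality. The second is Bernstein's inequality [15, Thm. 2.10] with variance factor $2dn$ and scale $1$. It applies because a qudit surprisal satisfies $Z\geq0$ and $\mathbb E\,e^Z\leq d$, so that $\mathbb E\,Z^k\leq k!\,d$.

The third is the moderate deviation principle [16, Thm. 3.7.1]. Let $\Sigma_n$ be a sum of $n$ i.i.d. bounded centred variables with standard deviation $v$, and let $\varepsilon_n,w_n$ be as in Thm. 3. For fixed $y>0$,

$$\Pr[\pm\Sigma_n>yw_n]=\varepsilon_n^{\,y^2/v^2+o(1)}, \tag{A3}$$

and likewise with $\geq$ in place of $>$. For $v=0$ the probability is zero.

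### 2. Constraints on protocols

**Lemma 6** (Conservation of the charge algebra). *There is a constant $\kappa$, depending only on the $Q_j$, with the following property. For every ancilla of range $b$ and every $X\in\mathfrak g$, there is a Hermitian $X^A$ with $\|X^A\|\leq\kappa b\|X\|_2$ such that every conserving unitary commutes with $X^{(n)}+X^A$.*

*Proof.* On any Lie algebra of Hermitian matrices, the Hilbert–Schmidt inner product is invariant. Hence the orthogonal complement of an ideal is an ideal commuting with it, and the algebra is the direct sum of its centre and its semisimple derived algebra. Let $\mathfrak s$ be the derived algebra of $\mathfrak g$, and let $Y_j$ be the component of $Q_j$ in $\mathfrak s$. The $Y_j$ generate $\mathfrak s$, and $\mathfrak g=\mathrm{span}\{Q_j\}+\mathfrak s$.

Let $\mathfrak l$ be the Lie algebra generated by the matrices $Q_j\oplus Q_j^A$ on $\mathbb C^d\oplus A$. The map $X\oplus Y\mapsto X^{(n)}+Y$ preserves brackets, so every conserving unitary commutes with the image of $\mathfrak l$.

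Projection onto the first summand maps $\mathfrak l$ onto $\mathfrak g$, with some kernel $\mathfrak k$. The complementary ideal is therefore $\{X\oplus\pi(X):X\in\mathfrak g\}$ for a representation $\pi$ of $\mathfrak g$ on $A$. Since $0\oplus(Q_j^A-\pi(Q_j))\in\mathfrak k$, the operator $Q_j^A-\pi(Q_j)$ commutes with $\pi(\mathfrak g)$. As $Q_j-Y_j$ is central, we can write

$$Q_j^A=\pi(Y_j)+R_j,\qquad [R_j,\pi(\mathfrak s)]=0 .$$

Let $G$ be the simply connected group with Lie algebra $\mathfrak s$. It is compact, and it acts unitarily on $A$ through $\pi$. The Haar average of $\mathrm{Ad}_gY_j$ is central in $\mathfrak s$, hence zero. Averaging $Q_j^A$ over conjugation by $G$ therefore gives $R_j$. It follows that $\|R_j\|\leq b$, and so

$$\|\pi(\mathrm{Ad}_gY_j)\|=\|\pi(Y_j)\|\leq2b\qquad\text{for all }g\in G .$$

The span of all $\mathrm{Ad}_gY_j$ is an ideal of $\mathfrak s$ containing its generators, so it equals $\mathfrak s$. We can thus fix, independently of the ancilla, a basis of $\mathfrak g$ consisting of elements $Q_j$ and $\mathrm{Ad}_gY_j$. Define $X^A$ on these elements as $Q_j^A$ and $\pi(\mathrm{Ad}_gY_j)$ respectively, and extend linearly. Then $X\oplus X^A\in\mathfrak l$, and the norm bound follows by expanding $X$ in the fixed basis. ∎

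**Lemma 7.** *Suppose that a protocol of size $a$ converts $\varrho$ into $\varsigma$ with error at most $\varepsilon$. For all $x\in\mathbb R$ and $t>0$,*

$$\Pr[Z_\varsigma\leq x]\leq\Pr[Z_\varrho\leq x+a+t]+e^{-t}+\varepsilon, \tag{A4}$$

$$\Pr[Z_\varrho\leq x]\leq\Pr[Z_\varsigma\leq x+2a+t]+e^{-t}+\varepsilon. \tag{A5}$$

*If the unitary commutes with $X^{(n)}+Y$ for a Hermitian $Y$ on $A$, then*

$$\Pr\nolimits_\varsigma\big[X^{(n)}>x+2\|Y\|\big]\leq\Pr\nolimits_\varrho\big[X^{(n)}>x\big]+\varepsilon, \tag{A6}$$

*and the same holds with $\varrho$ and $\varsigma$ exchanged.*

*Proof.* Let $\Lambda$ be the channel that the protocol induces on the qudits. It has at most $e^{2a}$ Kraus operators, and $\Lambda(\mathbb 1)\leq e^a\mathbb 1$ because $\eta\leq\mathbb 1$.

The projector $P=\{\varsigma\geq e^{-x}\}$ has rank at most $e^x$. The part of $\varrho$ with eigenvalues below $e^{-x-a-t}$ thus contributes at most $e^{-t}$ to $\mathrm{Tr}[P\Lambda(\varrho)]$. The remaining part contributes at most its trace. This gives (A4).

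Next let $\varrho_+$ be the part of $\varrho$ with eigenvalues at least $e^{-x}$. The support projector $P'$ of $\Lambda(\varrho_+)$ has rank at most $e^{x+2a}$, and $\mathrm{Tr}\,\varrho_+\leq\mathrm{Tr}[P'\Lambda(\varrho)]\leq\mathrm{Tr}[P'\varsigma]+\varepsilon$. Splitting $\varsigma$ at the eigenvalue $e^{-x-2a-t}$ gives (A5).

Finally,

$$\{X^{(n)}>x+2\|Y\|\}\leq\{X^{(n)}+Y>x+\|Y\|\}\leq\{X^{(n)}>x\}.$$

The middle projector has the same expectation before and after the unitary. This gives both versions of (A6). ∎

### 3. Reducing the range

A *$\mathfrak g$-space* is a Hilbert space with a representation $\pi$ of $\mathfrak g$ by Hermitian operators. It is finite-dimensional unless we say otherwise, and it is *neutral* if $\pi=0$. Representations add on tensor products. A linear map is *invariant* if it intertwines the unitaries $e^{i\pi(X)}$. We regard a $\mathfrak g$-space as an ancilla with charges $\pi(Q_j)$, so that invariant unitaries are conserving.

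The invariant operators on a $\mathfrak g$-space form a direct sum of full matrix algebras. Each such operator $M$ therefore has a polar decomposition $M=U|M|$ with $U$ an invariant unitary. In particular, invariant partial isometries extend to invariant unitaries.

Put $m:=\dim\mathfrak g$ and $\hat Q:=\max_j\|Q_j\|_2$. For an orthonormal basis $X_1,\dots,X_m$ of $\mathfrak g$, the Casimir operator $\Gamma:=\sum_k\pi(X_k)^2$ is invariant and independent of the basis. In particular, $\pi(X)^2\leq\Gamma$ for every unit vector $X\in\mathfrak g$. The projector

$$P_b:=\{\Gamma\leq b^2\}$$

thus cuts out a $\mathfrak g$-space of range at most $\hat Qb$.

Call a state $\omega$ *$(y,\delta)$-concentrated at* a linear functional $q$ if

$$\Pr\nolimits_\omega[\,|\pi(X)-q(X)|>y\,]\leq\delta\qquad\text{for all unit }X\in\mathfrak g .$$

Consider a bipartite state and its two marginals. If two of these three states are concentrated, then so is the third, at the corresponding sum or difference of functionals. The parameters $y$ add, and so do the parameters $\delta$. This is the union bound for the commuting observables $\pi_1(X)$ and $\pi_2(X)$.

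The next lemma turns concentration of each charge separately into a statement about a single invariant projector.

**Lemma 8.** *If $\omega$ is $(y,\delta)$-concentrated at $0$ and $b\geq\sqrt{2m}\,y$, then $\mathrm{Tr}[\omega(\mathbb 1-P_b)]\leq2m\delta$.*

*Proof.* Let $\Phi$ be the average of $\{|\pi(X)|>y\}$ over the unit sphere of $\mathfrak g$. Conjugation by $e^{i\pi(X')}$ rotates this sphere, so $\Phi$ is invariant. It also preserves each invariant subspace. By Schur's lemma, $\Phi$ and $\Gamma$ act on each irreducible summand as scalars $\Phi_0$ and $\Gamma_0$. On that summand,

$$\pi(X)^2\leq y^2+\Gamma_0\{|\pi(X)|>y\}.$$

Averaging over $X$ gives $\Gamma_0/m\leq y^2+\Gamma_0\Phi_0$. If $\Gamma_0>2my^2$, then $\Phi_0\geq1/(2m)$. Hence $\mathbb 1-P_b\leq2m\Phi$, while $\mathrm{Tr}[\omega\Phi]\leq\delta$. ∎

**Lemma 9** (Truncation). *Let $W$ be an invariant unitary on $\mathcal H\otimes B$, where $B$ may be infinite-dimensional. Let $P$ be an invariant projector of finite rank on $B$. There is an invariant unitary $U$ on $\mathcal H\otimes PB$, depending only on $W$ and $P$, with the following property. If $\mathbb 1-P$ has expectation at most $\delta<1$ in both $\varrho\otimes\beta$ and $W(\varrho\otimes\beta)W^\dagger$, then $\eta=P\beta P/\mathrm{Tr}[P\beta]$ satisfies*

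$$T\big(U(\varrho\otimes\eta)U^\dagger,\ W(\varrho\otimes\beta)W^\dagger\big)\leq5\sqrt\delta .$$

*Proof.* On $\mathcal H\otimes PB$, write $M:=PWP=U|M|$ with $U$ an invariant unitary. Let $\psi$ purify $\varrho\otimes\beta$. Then $\phi=P\psi/\|P\psi\|$ purifies $\varrho\otimes\eta$, and $\|\psi-\phi\|\leq\sqrt{2\delta}$. Since $0\leq|M|\leq\mathbb 1$,

$$\langle U\phi,W\phi\rangle=\langle\phi,|M|\phi\rangle\geq\|M\phi\|^2=\|PW\phi\|^2 .$$

Therefore

$$\|U\phi-W\phi\|\leq\sqrt2\,\|(\mathbb 1-P)W\phi\|\leq\sqrt2\,(\sqrt\delta+\sqrt{2\delta}).$$

It follows that $\|U\phi-W\psi\|\leq(2+2\sqrt2)\sqrt\delta$, and this bounds the trace distance. ∎

### 4. The exchange protocol

We begin by resizing a maximally mixed state.

**Lemma 10.** *Let $D,D',f$ be positive integers with $f\geq\lceil\max(D/D',D'/D)\rceil+1$. There is an isometry $E:\mathbb C^D\to\mathbb C^{D'}\otimes\mathbb C^f$ with $\mathrm{Tr}_{\mathbb C^f}[EE^\dagger/D]=\mathbb 1/D'$.*

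*Proof.* Divide $[0,1)$ into $D$ equal half-open intervals $I_k$, and also into $D'$ equal half-open intervals $I'_l$. Number the nonempty intersections $I_k\cap I'_l$ from left to right, and let $e(k,l)$ be this number modulo $f$. Each $I_k$ and each $I'_l$ consists of at most $f$ consecutive intersections, so $e$ is injective in either argument when the other is fixed. Define

$$E|k\rangle:=\sum_l\sqrt{D\,|I_k\cap I'_l|}\;|l\rangle\otimes|e(k,l)\rangle .$$

Injectivity in $k$ makes these vectors orthonormal. Injectivity in $l$ shows that the reduced state of $E|k\rangle$ is $\sum_lD|I_k\cap I'_l|\,|l\rangle\langle l|$. The average over $k$ is $\mathbb 1/D'$. ∎

Schur–Weyl duality gives

$$(\mathbb C^d)^{\otimes n}=\bigoplus_\lambda\mathcal V_\lambda\otimes\mathcal M_\lambda,\qquad \rho^{\otimes n}=\bigoplus_\lambda p_\rho(\lambda)\,\rho_\lambda\otimes\tau_\lambda .$$

Here $\mathcal V_\lambda$ is an irreducible representation of $U(d)$, the space $\mathcal M_\lambda$ is neutral, and $\tau_\lambda$ is maximally mixed. Put

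$$\ell_\lambda:=\log\dim\mathcal M_\lambda,\qquad K:=\bigoplus_\lambda\mathcal V_\lambda,\qquad N:=\dim K .$$

We have $N\leq\sum_\lambda(\dim\mathcal V_\lambda)^2=\binom{n+d^2-1}{n}\leq(n+1)^{d^2}$.

The surprisal of $\rho^{\otimes n}$ splits as

$$Z_{\rho^{\otimes n}}=\ell_\lambda+Z',\qquad Z'\geq0,\qquad\Pr[Z'>\log N+t]\leq e^{-t}, \tag{A7}$$

where $\lambda\sim p_\rho$ and $Z'$ is the surprisal of $\bigoplus_\lambda p_\rho(\lambda)\rho_\lambda$. The tail bound holds because this state has at most $N$ nonzero eigenvalues.

**Proposition 11.** *Let $q_\rho=q_\sigma$. Let $\lambda\sim p_\rho$ and $\mu\sim p_\sigma$ be conditionally independent given a variable $i\in\{1,\dots,L\}$, each of whose values has probability at least $\gamma>0$. For all $a\geq0$ and $t>0$, there is a protocol with*

$$\begin{aligned}\text{size}&\leq a+\log(3L)+2L\log N,\\ \text{range}&\leq12\,\hat Q\,L\sqrt{mnt},\\ \text{error}&\leq\Pr[\,|\ell_\lambda-\ell_\mu|>a\,]+25\sqrt{mLe^{-t}/\gamma}.\end{aligned}$$

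*If $L=1$, the ancilla and the unitary are independent of $\rho$ and $\sigma$, and $\eta$ is independent of $\rho$.*

*Proof.* We first build a protocol of large range, and then truncate it.

*Step 1: the ancilla.* Let $\bar K$ be $K$ with the conjugate representation $X\mapsto-\pi(X)^{\mathsf T}$. (Compensating a charge by its conjugate is a familiar device in the theory of superselection rules [13].) Let $F$ and $I$ be neutral spaces of dimensions $\lceil e^a\rceil+1\leq3e^a$ and $L$. Put

$$B:=\bigotimes_{i=1}^L(K_i\otimes\bar K_i)\otimes F\otimes I,\qquad \beta:=\bigotimes_{i=1}^L(\omega_i\otimes\omega_i^{\mathsf T})\otimes|0\rangle\langle0|_{FI},$$

where each $K_i$ is a copy of $K$ and $\omega_i:=\bigoplus_\mu\Pr[\mu|i]\,\sigma_\mu$. The space $B$ obeys the size bound.

*Step 2: the exchange.* Call $(\lambda,\mu)$ *good* if $|\ell_\lambda-\ell_\mu|\leq a$, and *bad* otherwise. For each good pair, Lemma 10 supplies an isometry $E_{\lambda\mu}:\mathcal M_\lambda\to\mathcal M_\mu\otimes F$. Define

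$$W_i:(\mathbb C^d)^{\otimes n}\otimes K_i\to(\mathbb C^d)^{\otimes n}\otimes K_i\otimes F$$

on the block $(\mathcal V_\lambda\otimes\mathcal M_\lambda)\otimes\mathcal V_\mu$ as follows.

- For a good pair, exchange $\mathcal V_\lambda$ with $\mathcal V_\mu$ and apply $E_{\lambda\mu}$. The image lies in the block $(\mu,\lambda)$.
- For a bad pair, append a fixed unit vector of $F$ and do nothing else.

Goodness is symmetric in $\lambda$ and $\mu$, so distinct blocks have orthogonal images. Hence $W_i$ is an invariant isometry.

Let $\Pi_\lambda$ project onto $\mathcal V_\lambda\otimes\mathcal M_\lambda$, and choose the distribution $\Pr[\,\cdot\,|\lambda]$ arbitrarily when $p_\rho(\lambda)=0$. Then

$$\sum_{i,\lambda}\sqrt{\Pr[i|\lambda]}\;W_i\Pi_\lambda\otimes|i\rangle_I$$

is also an invariant isometry. Identify its domain with the subspace in which $FI$ is in the state $|0\rangle$, and extend it to an invariant unitary $W$ on $(\mathbb C^d)^{\otimes n}\otimes B$.

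The input $\rho^{\otimes n}\otimes\beta$ is block diagonal in the Schur labels, and tracing out $I$ removes cross terms in $i$. The triple $(\lambda,i,\mu)$ has weight $p_\rho(\lambda)\Pr[i|\lambda]\Pr[\mu|i]$, which is its given joint probability. The qudits therefore end in the state

$$\tilde\sigma=\mathbb E\big[\,1_{\rm good}\;\sigma_\mu\otimes\tau_\mu+1_{\rm bad}\;\rho_\lambda\otimes\tau_\lambda\big].$$

In particular,

$$T(\tilde\sigma,\sigma^{\otimes n})\leq\Pr[\text{bad}],\qquad\tilde\sigma\leq\sigma^{\otimes n}+\rho^{\otimes n}. \tag{A8}$$

*Step 3: the truncation.* Put $q:=nq_\rho$, $y_0:=\sqrt{2nt}$ and $\delta_0:=2e^{-t}$. By (A1), both $\rho^{\otimes n}$ and $\sigma^{\otimes n}$ are $(y_0,\delta_0)$-concentrated at $q$. By the operator inequality in (A8), $\tilde\sigma$ is $(y_0,2\delta_0)$-concentrated at $q$.

The state $\bigoplus_\mu p_\sigma(\mu)\sigma_\mu$ has the same charge statistics as $\sigma^{\otimes n}$, and it dominates $\gamma\omega_i$. Hence $\omega_i$ is $(y_0,\delta_0/\gamma)$-concentrated at $q$, and $\omega_i^{\mathsf T}$ is equally concentrated at $-q$. It follows that $\beta$ is $(y,\delta)$-concentrated at $0$, with

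$$y:=2Ly_0,\qquad\delta:=2L\delta_0/\gamma .$$

The joint initial state is then $(2y,2\delta)$-concentrated at $q$. So is the joint final state, because $W$ is invariant. Subtracting the charges of $\tilde\sigma$ shows that the final state of $B$ is $(3y,3\delta)$-concentrated at $0$.

Take $b:=3\sqrt{2m}\,y=12L\sqrt{mnt}$. By Lemma 8, $\mathbb 1-P_b$ has expectation at most $6m\delta$ both before and after $W$. We may assume $6m\delta<1$, since otherwise the claimed error bound exceeds $1$. Lemma 9 now gives a protocol with ancilla $P_bB$ whose output is within

$$5\sqrt{6m\delta}\leq25\sqrt{mLe^{-t}/\gamma}$$

of $\tilde\sigma$. Together with (A8), this proves the three bounds. For $L=1$, neither $W$ nor $P_b$ refers to the states, and $\beta$ refers only to $\sigma$. ∎

### 5. Proofs of Theorems 1 and 3

*Proof of Theorem 1.* Condition 2 with $\varepsilon=\frac12$ implies condition 3.

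To see that 3 implies 1, suppose that condition 1 fails, and consider any protocols of size and range $o(n)$. If the entropies differ, take $x=n(S(\rho)+S(\sigma))/2$ and $t=\sqrt n$. By (A2), the error tends to $1$: use (A4) if $S(\sigma)<S(\rho)$, and (A5) otherwise. If $q_\rho\neq q_\sigma$, choose $X\in\mathfrak g$ with $q_\sigma(X)>q_\rho(X)$. Lemma 6 gives $\|X^A\|=o(n)$. Then (A6) at $x=n(q_\rho(X)+q_\sigma(X))/2$, together with (A1), again forces the error to tend to $1$.

Finally, assume condition 1. If $\log(1/\varepsilon)>n$, swap the system with an ancilla of $n$ qudits in the state $\sigma^{\otimes n}$. This has no error, and its size and range are $O(n)$.

Otherwise, apply Prop. 11 with $L=\gamma=1$ and

$$t=\log(2500\,m/\varepsilon^2),\qquad a=4\sqrt{dnt}+3t+\log N .$$

Since the entropies agree, (A2) and (A7) place $\ell_\lambda$ and $\ell_\mu$ in one common interval of length $a$, each with probability at least $1-3e^{-t}$. The error is thus at most $6e^{-t}+\varepsilon/2\leq\varepsilon$.

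We have $t=O(\log(1/\varepsilon))$, $\log N=O(\sqrt n)$ and $\log2\leq\log(1/\varepsilon)\leq n$. Hence size and range are $O(\sqrt{n\log(1/\varepsilon)})$, with constants depending only on $d$ and the charges. The parameters $a$ and $t$ do not depend on the states, which gives the last claim. ∎

*Proof of Theorem 3.* Write $s=S(\rho)=S(\sigma)$, $\varepsilon=\varepsilon_n$ and $w=w_n$. Both $\log(1/\varepsilon)$ and $\log N$ are $o(w)$.

*Part 1.* Suppose that $a_n\leq\alpha w$ along a subsequence, where $0\leq\alpha<|v_\rho-v_\sigma|$. Choose $y'<y$ strictly between $v_\rho$ and $v_\sigma$ with $y-y'>\alpha$, and put $t=2\log(1/\varepsilon)$.

If $v_\sigma>v_\rho$, then (A4) at $x=ns-yw$ gives, for large $n$ in the subsequence,

$$\Pr[Z_{\sigma^{\otimes n}}\leq ns-yw]\leq\Pr[Z_{\rho^{\otimes n}}\leq ns-y'w]+\varepsilon^2+\varepsilon .$$

If $v_\rho>v_\sigma$, taking complements in (A4) at $x=ns+y'w$ gives

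$$\Pr[Z_{\rho^{\otimes n}}>ns+yw]\leq\Pr[Z_{\sigma^{\otimes n}}>ns+y'w]+\varepsilon^2+\varepsilon .$$

In either case, (A3) shows that the right side is $O(\varepsilon)$, while the left side divided by $\varepsilon$ diverges. This contradiction proves the size bound.

For the range, suppose that the unitary commutes with $X^{(n)}+Y_n$, where $X\in\mathfrak g$. Suppose also that $2\|Y_n\|\leq\alpha w$ along a subsequence, with $\alpha<|\Delta_\rho X-\Delta_\sigma X|$. Choose $y'<y$ strictly between the two standard deviations with $y-y'>\alpha$. Apply (A6) at $x=nq_\rho(X)+y'w$, with the state of larger variance on the left. By (A3) we reach the same contradiction.

The two claims about $b_n$ follow by taking $X=Q_j$ and $Y_n=Q_j^A$, and then by taking $Y_n=X^A$ from Lemma 6.

*Part 2.* We couple $\lambda$ and $\mu$ so that their quantiles nearly match. Realise $p_\rho$ by a function $\lambda(u)$ of a uniform variable $u\in(0,1)$, with $\ell_{\lambda(u)}$ nondecreasing. Realise $p_\sigma$ by $\mu(u)$ in the same way.

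Fix an integer $k\geq1$. For each $\xi\in\{\frac1k,\frac2k,\dots,\frac{k+1}k\}$, cut $(0,1)$ at the points $\varepsilon^{\xi^2}$ and $1-\varepsilon^{\xi^2}$, and label these points $-\xi$ and $+\xi$ respectively. For large $n$ this gives $L=2k+3$ intervals, each of length at least $\gamma:=\varepsilon^4$.

Choose an interval $i$ with probability equal to its length, and draw $u,u'$ independently and uniformly from it. Then $\lambda=\lambda(u)$ and $\mu=\mu(u')$ satisfy the hypothesis of Prop. 11.

By (A7), $\ell_\lambda$ differs from $Z_{\rho^{\otimes n}}$ by $o(w)$ outside an event of probability $\varepsilon^5=o(\gamma)$. The same holds for $\ell_\mu$ and $Z_{\sigma^{\otimes n}}$. Hence (A3) shows that at the cut point $u$ with signed label $\xi$,

$$\ell_{\lambda(u)}=ns+(\xi v_\rho+o(1))\,w,\qquad \ell_{\mu(u)}=ns+(\xi v_\sigma+o(1))\,w .$$

Neighbouring labels differ by at most $2/k$, and every label has modulus at most $1+1/k$. By monotonicity, on every interval except the two outermost ones,

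$$|\ell_\lambda-\ell_\mu|\leq\Big[\big(1+\tfrac1k\big)|v_\rho-v_\sigma|+\tfrac2k\,v_\sigma+o(1)\Big]w .$$

Choose $k$, depending on $\theta$, so that this is eventually at most $a:=(|v_\rho-v_\sigma|+\theta/2)w$. The two outermost intervals have total length $2\varepsilon^{(1+1/k)^2}=o(\varepsilon)$.

Now apply Prop. 11 with $t=7\log(1/\varepsilon)$. The error is $o(\varepsilon)+O(\varepsilon^{3/2})$, the size is $a+O(k\log n)$, and the range is $O(kw)$. For large $n$ these are the claimed bounds. ∎

### 6. Returning the ancilla

**Proposition 12.** *Let $\varrho_n$ and $\varsigma_n$ be arbitrary $n$-qudit states, and let $y_n\geq1$ and $\delta_n\to0$. Suppose that both states are $(y_n,\delta_n)$-concentrated at the same $q_n$, and that both surprisals satisfy $\Pr[|Z-s_n|>y_n]\leq\delta_n$ for the same $s_n$. If $a_n\leq n$ and $a_n/(y_n+\log n)\to\infty$, then (4) can be achieved with size and range at most $a_n$.*

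*Proof.* We omit the index $n$ and take $n$ large.

*Step 1: matching the spectra.* Let $D=\lfloor e^{a/2}\rfloor$ and $h=\sum_{k\leq D}1/k\leq1+\log D$. On a neutral space $\mathbb C^D$, take the embezzling state [12]

$$\zeta=\sum_{k\leq D}\frac1{kh}|k\rangle\langle k| .$$

Let $\nu_\varrho(z)$ and $\nu_\varsigma(z)$ count the eigenvalues of $\varrho\otimes\zeta$ and $\varsigma\otimes\zeta$ that are at least $z/h$. A unitary $V$ that aligns the two eigenbases in decreasing order achieves

$$1-T\big(V(\varrho\otimes\zeta)V^\dagger,\ \varsigma\otimes\zeta\big)=\frac1h\int_0^\infty\min\{\nu_\varrho(z),\nu_\varsigma(z)\}\,dz. \tag{A9}$$

Indeed, both sides equal the sum of the termwise minima of the two ordered spectra.

We have $\nu_\varrho(z)=\sum_p\min\{D,\lfloor p/z\rfloor\}$, where $p$ runs over the eigenvalues of $\varrho$ with multiplicity. For $e^{-s+y}/D\leq z\leq e^{-s-y}/n$, every $p$ with $|{-\log p}-s|\leq y$ satisfies $n\leq p/z\leq D$. On this interval, $\nu_\varrho(z)\geq(1-\frac1n)(1-\delta)/z$, and likewise for $\nu_\varsigma$. Hence (A9) is at least

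$$\Big(1-\frac1n\Big)(1-\delta)\,\frac{\log D-2y-\log n}{1+\log D}\longrightarrow1 .$$

*Step 2: making $V$ invariant.* Let $B=L^2(U(d))$ with the left regular representation, and let $\mathcal H=(\mathbb C^d)^{\otimes n}\otimes\mathbb C^D$. View vectors of $\mathcal H\otimes B$ as $\mathcal H$-valued functions. As in [13, 14], define

$$(W\Psi)(g):=g^{\otimes n}\,V\,(g^\dagger)^{\otimes n}\,\Psi(g).$$

This unitary commutes with the action $\Psi(g)\mapsto g_0^{\otimes n}\Psi(g_0^{-1}g)$ of $U(d)$, so it is invariant.

Near the identity, use the coordinates $g=e^{iX}e^{iY}$, with $X\in\mathfrak g$ and $Y$ Hermitian and orthogonal to $\mathfrak g$. Put $r:=(ay)^{-1/2}$, so that $ry\to0$, $ra\to\infty$ and $r\geq1/n$. Fix a nonzero smooth function $\chi$ supported in the unit ball. Let $f\in B$ be the unit vector proportional to $\chi(X/r,\,n^2Y)$.

Let $\psi$ be a unit vector whose marginal on the qudits is $(y,\delta')$-concentrated at $q$. For $g$ in the support of $f$,

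$$\|g^{\otimes n}\psi-e^{iq(X)}\psi\|\leq\frac1n+ry+2\sqrt{\delta'} .$$

The first term accounts for $e^{iY}$, and the other two for $e^{iX}$.

Now let $\psi$ purify $\varrho\otimes\zeta$. The estimate applies to $\psi$, and by Step 1 also to $V\psi$, in both cases with $\delta'\to0$. The two phases cancel in $W$, and therefore

$$\|W(\psi\otimes f)-V\psi\otimes f\|\longrightarrow0 . \tag{A10}$$

*Step 3: the truncation.* Since $\mathfrak g$ is a Lie algebra, the Baker–Campbell–Hausdorff formula shows that left multiplication by $e^{iX'}$, for small $X'\in\mathfrak g$, changes only the coordinate $X$. Thus $\pi(X')$ is a first-order differential operator with smooth coefficients and no $Y$-derivatives. Haar measure has a smooth positive density in our coordinates, so

$$\langle f,\Gamma f\rangle=\sum_k\|\pi(X_k)f\|^2=O(r^{-2}).$$

Let $\Gamma'$ be the Casimir operator of the full Lie algebra of $U(d)$. It is the positive Laplacian of $U(d)$, it commutes with $\Gamma$, and the same computation gives $\langle f,\Gamma'f\rangle=O(n^4)$. Put

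$$P:=\{\Gamma\leq a^2/\hat Q^2\}\,\{\Gamma'\leq n^5\}.$$

This projector is invariant. Its rank is polynomial in $n$, by Weyl's law for the Laplacian on a compact manifold. Markov's inequality gives

$$\|(\mathbb 1-P)f\|^2=O\big((ra)^{-2}+n^{-1}\big)\longrightarrow0 .$$

By (A10), the expectation of $\mathbb 1-P$ after $W$ also tends to zero.

Apply Lemma 9, with ancilla $\mathbb C^D\otimes PB$ in the state $\eta=\zeta\otimes|Pf\rangle\langle Pf|/\|Pf\|^2$. Together with Step 1 and (A10), it yields (4). The range is at most $a$, and the size is at most $a/2+O(\log n)\leq a$. ∎

*Proof of Theorem 5.* Suppose that condition 1 fails. Along a subsequence, either the entropies or the averages of some $X^{(n)}$ then differ by at least a fixed multiple of $n$. The estimates (A1) and (A2) hold for all product states. The converse argument in the proof of Thm. 1 therefore shows that the error tends to $1$ along this subsequence, which excludes (4).

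If condition 1 holds, then (A1) and (A2) give the hypotheses of Prop. 12 for some $y_n=o(n)$ with $y_n\geq\sqrt n$. The choice $a_n=\sqrt{ny_n}$ proves condition 2.

For tensor powers of equivalent states, the hypotheses hold whenever $y_n/\sqrt n\to\infty$. Given $a_n$, which we may assume to be at most $n$, take $y_n=(a_n\sqrt n)^{1/2}$. ∎
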